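# Exact superradiance phase diagram of non-Hermitian cascaded quantum Rabi cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy spectrum of coupled quantum Rabi cavities with complex atom-photon coupling $ge^{i\varphi}$ at large atom-to-cavity frequency ratio $\eta$. For two cavities with coupling $\mathcal J$, we prove that the normal phase ends at $2|\mathcal J|=1-g^2\max(\cos2\varphi,0)/(1+|\sin2\varphi|)$. This corrects the boundary previously obtained from the real part of the Landau expansion. For $\cos2\varphi>0$ the superradiance transition is of first order at every non-Hermitian phase, and it is already sharp at finite $\eta$. For $\cos2\varphi\le0$ no stable array becomes superradiant, however large $g$ is. The two-cavity boundary is then $|\mathcal J|=1/2$, beyond which there is no ground state. The first-order line is obtained for any number of cavities with unfrustrated homogeneous coupling. Criticality with $\nu=3/2$ survives in a window $|\varphi|\lesssim\eta^{-2/3}$ around the Hermitian critical point.

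## I. Introduction

The quantum Rabi model has a superradiance phase transition (SPT) when the ratio $\eta$ of atomic to cavity frequency diverges [1,2]. The transition is continuous, with finite-frequency exponent $\nu=3/2$ [2,3]. It has also been studied in dimers and chains [4,5], and rigorous finite-$\eta$ bounds were recently obtained for one cavity [6]. These results concern Hermitian Hamiltonians, whose ground-state energy is found by minimization.

Non-Hermitian superradiance has been analyzed in a Dicke model that is similar to a Hermitian one [7], and in Hermitian models with a non-Hermitian excitation problem [8]. The closest work is that of Cheng, Wang, Neto and Gao [9], who introduced two cascaded cavities with coupling $ge^{i\varphi}$. From the real part of a quadratic expansion they obtained the boundary

$$2\mathcal J=1-g^2\cos2\varphi .\tag{1}$$

Using truncated diagonalization, they reported a $g$-independent first-order SPT at $\varphi=\pi/4$ and a continuous SPT at $\varphi=\pi/2$. We know of no later determination of this phase diagram.

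The difficulty is that the real part of a complex potential does not locate the spectrum. Here we find a curve in the complex field plane on which it does. This gives the exact boundary and all low-lying levels, with proofs. The boundary differs from Eq. (1) whenever $\sin\varphi\ne0$ and $\cos2\varphi\neq0$.

The general tools are known: analytic distortion [10], complex harmonic approximation [11,12], and comparison of operators on different spaces [13]. The idea that phases exchange where the real parts of complex energies cross is familiar from Lee–Yang theory [14]. What is new is the explicit contour, its compatibility with the cavity coupling, and the resulting phase diagram.

Section II defines the model and Sec. III derives the boundary. Section IV treats the signatures of the SPT and Sec. V its criticality. Section VI comments on experiments and Sec. VII summarizes.

## II. Coupled non-Hermitian Rabi cavities

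For a fixed number $L$ of cavities and a real symmetric matrix $J$, consider

$$H=\sum_{j}\Big[\omega_pa_j^\dagger a_j+\frac{\omega_a}2\sigma_z^j-\lambda e^{i\varphi}(a_j+a_j^\dagger)\sigma_x^j\Big]+\frac12\sum_{i,j}J_{ij}(a_i+a_i^\dagger)(a_j+a_j^\dagger).$$

Put $\eta=\omega_a/\omega_p=1/h$, $g=2\lambda/\sqrt{\omega_a\omega_p}>0$, $\gamma=ge^{i\varphi}$ and $x_j=(a_j+a_j^\dagger)/\sqrt{2\eta}$. Then

$$\mathcal H\equiv\frac H{\omega_a}+\frac{Lh}2=-\frac{h^2}2\nabla^2+\frac12x^TKx+\frac12\sum_j\big(\sigma_z^j-\sqrt2\gamma x_j\sigma_x^j\big),\qquad K=1+\frac{2J}{\omega_p}.\tag{2}$$

Let $\kappa_1,\dots,\kappa_L$ be the eigenvalues of $K$, and let $\kappa$ be the smallest. The array is *stable* if $\kappa>0$, and then $\mathcal H$ has compact resolvent. The dimer of Ref. [9] has $J_{12}=\mathcal J\omega_p$, $J_{jj}=0$ and $\kappa=1-2|\mathcal J|$.

As in Ref. [9], the ground state is the eigenstate whose energy has the least real part. The shift $\varphi\to\varphi+\pi$ is unitary and $\varphi\to-\varphi$ conjugates the spectrum, so we take $0<\varphi\le\pi/2$. The parity $\prod_j\sigma_z^j(-1)^{a_j^\dagger a_j}$ is conserved.

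We call an array *balanced* if, after unitary sign changes $(x_j,\sigma_x^j)\to\pm(x_j,\sigma_x^j)$,

$$x^TKx=\kappa\sum_jx_j^2+\sum_{i<j}|K_{ij}|(x_i-x_j)^2,\tag{3}$$

and the graph of nonzero $K_{ij}$ is connected. The single cavity and the dimer are balanced. So are uniform rings and periodic hypercubic lattices with negative hopping, or with either sign if they are bipartite. A uniform $A^2$ term is allowed.

Below, $c$ and $C$ denote positive constants independent of $h$, unless $h$ is held fixed.

## III. Analytical results

### A. The phase boundary

Define

$$z=\frac{\gamma^2}\kappa=re^{2i\varphi},\qquad r_c=\begin{cases}\tan(\frac\pi4+\varphi)=\dfrac{1+\sin2\varphi}{\cos2\varphi},&\varphi<\pi/4,\\[1mm] \infty,&\varphi\ge\pi/4.\end{cases}$$

With $w^2=1+2\gamma^2x^2$, the lower adiabatic potential $v=\kappa x^2/2-w/2$ is a quadratic polynomial in $w$:

$$v=-\frac12+\frac{(w-1)^2+2(w-1)(1-z)}{4z}=v_S+\frac{(w-z)^2}{4z},\qquad v_S=-\frac{z+z^{-1}}4 .\tag{4}$$

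Its saddles $w=1$ and $w=z$ suggest a normal and a superradiant ladder of levels, indexed by integers $n_k\ge0$:

$$E^N_{\mathbf n}=-\frac L2+h\sum_k\big(n_k+\tfrac12\big)\Omega_k^N,\qquad \Omega_k^N=\sqrt{\kappa_k-\gamma^2},$$

$$E^S_{\mathbf n}=Lv_S+h\sum_k\big(n_k+\tfrac12\big)\Omega_k^S,\qquad \Omega_k^S=\sqrt{\kappa_k-\kappa z^{-2}}.$$

The roots are principal. Finally, put

$$\mathcal E=\begin{cases}-\frac12,&r\le r_c,\\ -\frac14(r+r^{-1})\cos2\varphi,&r\ge r_c.\end{cases}\tag{5}$$

**Theorem 1.** *Let the array be stable, and also balanced if $\varphi<\pi/4$. Take as "levels" the normal ladder if $r<r_c$, two copies of the superradiant ladder if $r>r_c$, and all three if $r=r_c$. For every $M>1$ and all sufficiently small $h$, the following holds in the half-plane $\operatorname{Re}E\le L\mathcal E+Mh$.*

1. *Every eigenvalue of $\mathcal H$ lies within $h/M$ of a level.*
2. *Every circle of radius at most $h$ that stays at distance at least $h/M$ from the levels encloses equally many eigenvalues and levels, counted with algebraic multiplicity.*

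*The statement holds uniformly in a complex neighborhood of the given $\gamma$, with the same choice of ladders. The two superradiant copies have opposite parity.*

In particular, the ground-state energy obeys $\operatorname{Re}E_0\to L\mathcal E$, and the SPT occurs at

$$\boxed{\,g_c^2=\kappa\tan\Big(\frac\pi4+\varphi\Big),\qquad 0<\varphi<\frac\pi4\,}\tag{6}$$

For $\pi/4\le\varphi\le\pi/2$, every stable array is normal at every $g$, even if it is frustrated or disordered.

### B. Choice of the contour

A *contour* is a smooth odd map $X:\mathbb R\to\mathbb C$ together with a smooth even branch $w(s)$ of $\sqrt{1+2\gamma^2X(s)^2}$, where $w(0)=1$. It is *admissible* if $X'$ and $X''$ are bounded and

$$\operatorname{Re}X'>0,\qquad\operatorname{Re}(X'^2)\ge c,\qquad\operatorname{Re}w\ge c .$$

The second condition keeps the real part of the kinetic energy positive. It will do the same for the cavity coupling.

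**Lemma 1.** *Let $Z=\{0\}$ if $r<r_c$, $Z=\{\pm\sqrt3\}$ if $r>r_c$, and $Z=\{0,\pm\sqrt3\}$ if $r=r_c$. There is an admissible contour, with $w(\pm\sqrt3)=z$ if $r\ge r_c$, on which*

$$\operatorname{Re}[v(s)-v(\beta)]\ge c(s-\beta)^2,\tag{7}$$

*where $\beta\in Z$ is nearest to $s$. For $\varphi\ge\pi/4$ it is a straight line. The construction is uniform for nearby $\gamma$, with the same $Z$.*

*Proof.* **(a) $\varphi\ge\pi/4$.** Choose $0<\epsilon<\pi/4$ with $\tan\epsilon<4/r$. Let $X=e^{i\alpha/2}s$ with $\alpha=\pi-2\varphi-\epsilon$, so that $\cos\alpha\ge\sin\epsilon$. Then $w^2=1-2g^2s^2e^{-i\epsilon}$, and its principal root has $\operatorname{Re}w\ge c$.

For $m>0$, the inequality $\operatorname{Re}w\le m$ is equivalent to

$$\operatorname{Re}w^2+\frac{(\operatorname{Im}w^2)^2}{4m^2}\le m^2 .$$

Take $m=1+\frac\kappa2s^2\sin\epsilon$, so that $m^2\ge2\kappa s^2\sin\epsilon$. The left side is then at most $1-g^2s^2(2\cos\epsilon-\frac r2\sin\epsilon)\le1$. Hence

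$$\operatorname{Re}v+\tfrac12\ge\tfrac\kappa4(2\cos\alpha-\sin\epsilon)s^2 .$$

This gives Eq. (7), also for nearby $\gamma$.

**Construction for $\varphi<\pi/4$.** Let $b=|b|e^{i\chi}$ with $0<\chi<\pi/2$, and let $\epsilon\ge0$ be small. Set

$$t=\sqrt{1+s^2}-1,\qquad \tau=t\Big(1+i\epsilon\frac{1-t}{1+t}\Big),\qquad w=1+b\tau .$$

For $t>0$, $w$ lies in the open first quadrant and $\operatorname{Re}w\ge1$. Since $s^2=t(t+2)$, we may put $X=sG(t)$ with

$$G^2=\frac{b\,(\tau/t)(w+1)}{2\gamma^2(t+2)} .$$

This rational function has no zeros or poles on $[0,\infty]$. So $X$ is smooth and odd, with $X'$ and $X''$ bounded. Differentiating $2\gamma^2X^2=w^2-1$ gives

$$X'^2=\frac{b^2\dot\tau^2}{2\gamma^2}\,\frac{w^2}{w^2-1}\,\frac{t(t+2)}{(t+1)^2},\qquad \dot\tau=\frac{d\tau}{dt}.$$

This extends without zeros to $t\in[0,\infty]$, and it is jointly continuous in $t$ and the parameters. Its argument is

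$$\arg X'^2=2\chi-2\varphi+2\arg\dot\tau-\Delta,\qquad\Delta=\arg(w^2-1)-\arg w^2 .\tag{8}$$

For $0<t<\infty$ we have $\Delta>0$, because $w^2$ lies in the upper half-plane. For $\epsilon=0$ we also have $\Delta=\chi+\arg(w+1)-2\arg w\le\chi$, with equality at $t=0$. Thus, for $\epsilon=0$,

$$-\tfrac\pi2<\chi-2\varphi\le\arg X'^2\le2\chi-2\varphi,\tag{9}$$

and the last inequality is strict for finite $t$. With the proper sign of $G$, the contour is therefore admissible when $\epsilon=0$ and $\chi<\pi/4+\varphi$.

**(b) $r<r_c$.** Take $\epsilon=0$ and $|b|=1$. Equation (4) gives

$$\operatorname{Re}v+\frac12=\frac{\cos(2\chi-2\varphi)}{4r}\,t^2+\frac{\cos(\chi-2\varphi)-r\cos\chi}{2r}\,t .$$

At $\chi=\pi/4+\varphi$ the second numerator equals $(r_c-r)\cos\chi>0$. For slightly smaller $\chi$ both coefficients are positive. Since $t^2+2t=s^2$, Eq. (7) follows.

**(c) $r>r_c$.** Take $\epsilon=0$ and $b=z-1$. Then

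$$\tan(\chi-\varphi)=\frac{r+1}{r-1}\tan\varphi ,$$

so $\chi<\pi/4+\varphi$ is equivalent to $r>r_c$. By Eq. (4), $v=v_S+D(t-1)^2$ with $D=(z-1)^2/4z$. Here $\arg D=2\chi-2\varphi\in(0,\pi/2)$. Since $|t-1|\ge\big||s|-\sqrt3\big|/\sqrt3$, Eq. (7) follows. The conditions in (b) and (c) are open in $\gamma$.

**(d) $r=r_c$.** Again take $b=z-1$. Now $2\chi-2\varphi=\pi/2$, $D=i|D|$ and $\operatorname{Re}v_S=-1/2$. We bend the contour by taking $\epsilon>0$.

On $0\le t\le1$, the strict bounds in Eq. (9) persist for small $\epsilon$. The strict lower bound persists on all of $[0,\infty]$. For $t\ge1$,

$$\dot\tau=1+i\epsilon\big[2(1+t)^{-2}-1\big],$$

so Eq. (8) gives $\arg X'^2\le\pi/2-2\arctan(\epsilon/2)$. The contour is therefore admissible. From $\tau-1=(t-1)[1-i\epsilon t/(1+t)]$ we obtain

$$\operatorname{Re}v+\frac12=\operatorname{Re}[D(\tau-1)^2]=2\epsilon|D|\,\frac{t(t-1)^2}{1+t},$$

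which implies Eq. (7).

Now fix $\epsilon$ and vary $\gamma$, keeping $b=z-1$. Admissibility persists by continuity. The difference $v(s)-v(\beta)$ is $D$ times a $\gamma$-independent function that is $O((s-\beta)^2)$, so Eq. (7) persists as well. ∎

In every case the points of $Z$ are critical points of $v$, and $\mathcal E=\min_{\beta\in Z}\operatorname{Re}v(\beta)$.

### C. Deformation and comparison

Let $\mathcal H_X$ be obtained from Eq. (2) by the substitutions $x_j\to X(s_j)$ and $\partial_{x_j}\to X'(s_j)^{-1}\partial_{s_j}$. Its form domain is that of $\mathcal N=1-\nabla^2+|s|^2$.

**Lemma 2.** *For the arrays of Theorem 1 and the contours of Lemma 1, $\mathcal H_X$ and $\mathcal H$ have the same eigenvalues, with the same algebraic multiplicities.*

*Proof.* Fix $h$, put $X_\theta=\operatorname{Re}X+\theta\operatorname{Im}X$, and write $\mathcal H_\theta=\mathcal H_{X_\theta}$. Admissibility gives $\operatorname{Re}X'\ge c$ and $|\operatorname{Im}X'|\le q\operatorname{Re}X'$ with $q<1$. For real $|\theta|<1$, $X_\theta$ is a change of variables with derivative bounded above and below, so $\mathcal H_\theta$ is similar to $\mathcal H$.

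For $\theta\in i[0,1]$ we have $\operatorname{Re}X_\theta'^{-2}\ge c$. Integrating the slope bound gives the chord inequality

$$\operatorname{Re}\,[X_\theta(s)-X_\theta(s')]^2\ge c(s-s')^2 .\tag{10}$$

Hence $\operatorname{Re}X_\theta^TKX_\theta\ge c|s|^2$, by Eq. (3) or, for a straight line, directly. These bounds persist in a connected complex neighborhood of the segment $i[0,1]$.

The spin terms and first-order derivatives are infinitesimally form-bounded by $\mathcal N$. For a large constant $\Lambda$ we therefore have

$$\mathcal H_\theta+\Lambda=\mathcal N^{1/2}F_\theta\mathcal N^{1/2},$$

with $F_\theta$ bounded and analytic and $\operatorname{Re}F_\theta\ge c$. Thus $R_\theta=(\mathcal H_\theta+\Lambda)^{-1}$ is analytic in the Schatten class of order $L+1$, which contains $\mathcal N^{-1}$.

The regularized determinant $\det_{L+1}(1-\mu R_\theta)$ is then analytic in $\theta$. Its zeros in $\mu$ are the eigenvalues of $\mathcal H_\theta+\Lambda$, with algebraic multiplicity [15]. It is constant for small real $\theta$, so it has the same value at $\theta=i$. ∎

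The next lemma is a variant of the method of Ref. [13]. Matrix elements are understood as forms.

**Lemma 3.** *Let $A$ and $Q$ be defined by closed sectorial forms and have compact resolvents. Let their form domains carry norms $\|\cdot\|_A,\|\cdot\|_Q\ge\|\cdot\|$. Let $I$ be a contraction such that $I$ and $I^*$ map these domains into each other. Assume that*

- (i) $\operatorname{Re}\langle u,Au\rangle\ge c\|u\|_A^2-C\|u\|^2$, *and likewise for $Q$;*
- (ii) $\|(1-II^*)u\|\le C\delta\|u\|_A$ *and* $\|(1-I^*I)\phi\|\le C\delta\|\phi\|_Q$;
- (iii) $|\langle u,AI\phi\rangle-\langle I^*u,Q\phi\rangle|\le C\delta\|u\|_A\|\phi\|_Q$.

*Let $\Gamma$ be a point, or a circle of radius at most 1, in $\operatorname{Re}\mu\le M$, on which $\|(Q-\mu)^{-1}\|\le M$. If $\delta<\delta_0(c,C,M)$, then $\Gamma$ avoids the spectrum of $A$ and encloses equally many eigenvalues of $A$ and $Q$.*

*Proof.* Both spectra lie in $\operatorname{Re}\mu\ge-C$, so we may assume that $\Gamma$ meets this half-plane. Let $\mu_0$ have real part $-C-3$ and the same imaginary part as the center of $\Gamma$. Put $R_A=(A-\mu_0)^{-1}$ and $R_Q=(Q-\mu_0)^{-1}$.

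Given $f$, set $\phi=R_QI^*f$ and $u=I\phi-R_Af$. By (i), $\|\phi\|_Q\le\|f\|/c$. Conditions (i)–(iii) give

$$c\|u\|_A^2\le|\langle u,(A-\mu_0)I\phi-f\rangle|\le|\langle(II^*-1)u,f\rangle|+O(\delta)\|u\|_A\|f\|=O(\delta)\|u\|_A\|f\| .$$

So $R_A-IR_QI^*=O(\delta)$ in norm. By (ii), also $R_Q-I^*IR_Q=O(\delta)$.

On the image of $\Gamma$ under $\xi=(\mu-\mu_0)^{-1}$, both $\xi^{\pm1}$ and

$$(\xi-R_Q)^{-1}=\xi^{-1}+\xi^{-2}(Q-\mu)^{-1}$$

are uniformly bounded. A Neumann series transfers this resolvent bound to $I^*IR_Q$. The identity

$$(\xi-FG)^{-1}=\xi^{-1}[1+F(\xi-GF)^{-1}G],\qquad F=IR_Q,\quad G=I^*,$$

transfers it to $IR_QI^*$. A second Neumann series transfers it to $R_A$.

The two perturbation steps change the Riesz projections by $O(\delta)$, so they preserve the rank. The products $FG$ and $GF$ have the same nonzero eigenvalues with the same multiplicities. The counts therefore agree. ∎

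### D. Proof of Theorem 1

**Spin diagonalization.** The matrix $Y=\sigma_z-\sqrt2\gamma X\sigma_x$ obeys $Y^2=w^2$. Put $S=\sigma_z+Y/w$. Then $YS=wS\sigma_z$ and $S^2=2+2/w$.

Since $\operatorname{Re}w\ge c$ and $X/w$ is bounded, $S$, $S^{-1}$, $S'$ and $S''$ are bounded. Conjugating at every site turns $\mathcal H_X$ into

$$T=-\frac{h^2}2\sum_j\partial_j\,a(s_j)\,\partial_j+\mathcal V(s)+\sum_jw(s_j)\Pi_j+h^2(B\cdot\nabla+B_0).\tag{11}$$

Here $a=X'^{-2}$, $\Pi_j=(1+\sigma_z^j)/2$, the matrix functions $B$ and $B_0$ are bounded, and

$$\mathcal V=\sum_jv(s_j)+\tfrac12X^T(K-\kappa)X .$$

**The wells.** Let $d(s)$ be the distance to the points $\beta\mathbf 1=(\beta,\dots,\beta)$, $\beta\in Z$. Then

$$\operatorname{Re}\mathcal V\ge L\mathcal E+c\,d^2 .\tag{12}$$

For a straight contour, $Z=\{0\}$ and the coupling term has nonnegative real part, so Eq. (7) suffices. For a balanced array, Eqs. (3) and (10) bound that real part below by $c\sum_{i<j}|K_{ij}|(s_i-s_j)^2$. By connectedness, this controls every $(s_j-s_1)^2$, while Eq. (7) controls the distance from $s_1$ to $Z$.

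Each $\beta\mathbf 1$ is a critical point of $\mathcal V$, with Hessian

$$\mathsf V_\beta=X'(\beta)^2\,[K-\gamma^2w(\beta)^{-3}].$$

Its real part is positive definite, by Eq. (7) and $K\ge\kappa$.

**The comparison operator.** Define

$$A=\frac{T-L\mathcal E}h,\qquad Q=\bigoplus_{\beta\in Z}\Big[m_\beta-\frac{a(\beta)}2\nabla_y^2+\frac12y^T\mathsf V_\beta y\Big],\qquad m_\beta=\frac{L[v(\beta)-\mathcal E]}h .$$

Note that $\operatorname{Re}m_\beta\ge0$. In the eigenbasis of $K$, each block is a sum of oscillators $\frac12(-a\partial^2+b_ky^2)$ with $\operatorname{Re}a>0$ and $\operatorname{Re}b_k>0$.

The eigenvalues of such a sum are $\sum_k(n_k+\frac12)\sqrt{ab_k}$, one for each $\mathbf n$, with $\operatorname{Re}\sqrt{ab_k}>0$ [11]. This also follows by continuing the determinant of Lemma 2 from positive coefficients. As $w(\beta)$ equals $1$ or $z$, the spectrum of $L\mathcal E+hQ$ is exactly the list of levels.

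**The hypotheses of Lemma 3.** Use the norms

$$\|u\|_A^2=\|u\|^2+h\|\nabla u\|^2+h^{-1}\|du\|^2+h^{-1}\sum_j\|\Pi_ju\|^2,$$

$$\|\phi\|_Q^2=\|\phi\|^2+\|\nabla\phi\|^2+\||y|\phi\|^2 .$$

Condition (i) follows from admissibility and Eq. (12). The last term of Eq. (11) contributes only $O(\sqrt h)\|u\|_A^2$.

Let $0\le\rho\le1$ be an even smooth cutoff, equal to 1 on the unit ball. With $\delta=h^{1/4}$ and $y=(s-\beta\mathbf 1)/\sqrt h$ near each well, put

$$I\phi=\sum_{\beta\in Z}h^{-L/4}\rho(\delta y)\,\phi_\beta(y)\,|{\downarrow\cdots\downarrow}\rangle .$$

For small $h$ the supports are disjoint, so $I$ is a contraction. The cutoffs differ from 1 only where $d\ge\delta$, that is, where $|y|\ge1/\delta$. Together with the $\Pi_j$ terms of the norm, this gives (ii).

For (iii), the constants $m_\beta$ cancel exactly, and $\Pi_jI=0$. On the support of the cutoff, $|s-\beta\mathbf 1|\le C\delta$. There $a(s_j)-a(\beta)=O(\delta)$, and the Taylor remainder of $\mathcal V/h$ is $O(\delta)|y|^2$. The $y$-derivative of the cutoff is $O(\delta)$, and the $B$ terms are $O(\sqrt h)$. This proves (iii).

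**Conclusion.** For $\operatorname{Re}\mu\le M$ at distance at least $1/M$ from the spectrum of $Q$, the resolvent of $Q$ is uniformly bounded. Indeed, in each block $\operatorname{Re}(\mu-m_\beta)\le M$. Sectoriality handles large $|\mu-m_\beta|$, and continuity on a compact set handles the rest. Lemmas 2 and 3 now give both assertions.

Every step respects parity, which exchanges the wells $\pm\sqrt3\,\mathbf 1$. Applying the argument in each parity sector gives one superradiant ladder in each. ∎

### E. Beyond the stability threshold

The Hermitian dimer is unstable for $|\mathcal J|>1/2$ [4]. For complex coupling this needs a separate proof, since a potential whose real part is unbounded below need not produce spectrum there.

**Theorem 2.** *For the dimer with $|\mathcal J|>1/2$ and any $g>0$, $\varphi$ and $\eta$, the spectrum of every closed realization of $\mathcal H$ defined on Schwartz functions contains the entire line*

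$$\operatorname{Im}E=-\frac{g^2\sin2\varphi}{2+4|\mathcal J|}.$$

*In particular, there is no ground state.*

*Proof.* Take $\mathcal J>1/2$. Put $x_\pm=(x_1\pm x_2)/\sqrt2$, $\kappa_\pm=1\pm2\mathcal J$, $\Sigma_\pm=(\sigma_x^1\pm\sigma_x^2)/2$ and $\Sigma_z=(\sigma_z^1+\sigma_z^2)/2$. Then

$$\mathcal H=O_++O_--\gamma x_+\Sigma_+-\gamma x_-\Sigma_-+\Sigma_z,\qquad O_\pm=\tfrac12(-h^2\partial_\pm^2+\kappa_\pm x_\pm^2).$$

In the $\sigma_x$ basis, let $\xi_0=|{+}{+}\rangle$ and $\xi_1=\frac12(|{+}{-}\rangle-|{-}{+}\rangle)$. They satisfy $\Sigma_+\xi_0=\xi_0$, $\Sigma_-\xi_0=0$ and $\Sigma_z\xi_0=\Sigma_-\xi_1$.

The shifted Gaussian $\Phi=\exp[-\sqrt{\kappa_+}(x_+-\gamma/\kappa_+)^2/2h]$ is an eigenfunction of $O_+-\gamma x_+$, with eigenvalue $E_+=h\sqrt{\kappa_+}/2-\gamma^2/2\kappa_+$.

Fix any real $\omega$, let $k=\sqrt{-\kappa_-}$, and choose a nonzero $\varrho\in C_c^\infty(1,2)$. Define, for $x>0$,

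$$f_R(x)=\varrho\Big(\frac{\ln x}{\ln R}\Big)x^{-1/2+i\omega/hk}e^{ikx^2/2h},\qquad\psi_R=f_R(x_-)\Phi(x_+)\Big(\xi_0+\frac{\xi_1}{\gamma x_-}\Big).$$

For any $F$,

$$O_-\big(Fe^{ikx^2/2h}\big)=\big[-ihk(xF'+F/2)-h^2F''/2\big]e^{ikx^2/2h}.$$

Hence $\|(O_--\omega)f_R\|=O(1/\ln R)\|f_R\|$.

In $(\mathcal H-E_+-\omega)\psi_R$, the terms $\Sigma_z\xi_0$ and $-\Sigma_-\xi_1$ cancel. The remaining spin terms and the commutator $[O_-,1/x_-]f_R$ have relative size $O(1/R)$, because $x_-\ge R$ and $\|f_R'/x\|\le C\|f_R\|$. So $\psi_R$ is a Weyl sequence at $E_++\omega$. ∎

Theorems 1 and 2 give the phase diagram of the dimer off the line $|\mathcal J|=1/2$. For general $\varphi$, set

$$2\mathcal J_c=1-g^2\,\frac{\max(\cos2\varphi,0)}{1+|\sin2\varphi|}.\tag{13}$$

| Range | Ground state |
|---|---|
| $\lvert\mathcal J\rvert<\mathcal J_c$ | normal |
| $\mathcal J_c<\lvert\mathcal J\rvert<1/2$ | superradiant |
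| $\lvert\mathcal J\rvert>1/2$ | none |

The $g$-independent boundary found in Ref. [9] at isolated phases thus holds throughout $\pi/4\le|\varphi|\le3\pi/4$. It marks an instability rather than an SPT.

## IV. Signatures of the superradiance phase transition

**Energy.** Let $0<\varphi<\pi/4$. We have $r_c+r_c^{-1}=2/\cos2\varphi$ and $r_c-r_c^{-1}=2\tan2\varphi$. By Eq. (5), $g\,\partial_g\mathcal E$ jumps from $0$ to $-\sin2\varphi$ at $g_c$, so the transition is of first order. The limit of $\operatorname{Im}E_0/L$ jumps from $0$ to $-\frac12\sin2\varphi\tan2\varphi$.

**Populations.** As in Ref. [9], we use expectation values in the normalized right eigenvector. Write $\mathcal H=\mathcal H_0+e^{i\varphi}W$, where $\mathcal H_0$ is the Hamiltonian at $g=0$ and $W=-(g/\sqrt2)\sum_jx_j\sigma_x^j$. Both are Hermitian, so every eigenstate obeys

$$\langle W\rangle=\frac{\operatorname{Im}E}{\sin\varphi},\qquad\langle\mathcal H_0\rangle=\operatorname{Re}E-\cot\varphi\,\operatorname{Im}E .\tag{14}$$

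In the normal phase, Theorem 1 gives $\langle\mathcal H_0\rangle+L/2=O(h)$. Moreover,

$$\mathcal H_0+\frac L2\ge h\min(1,\kappa)\sum_ja_j^\dagger a_j+\sum_j\Pi_j .$$

Therefore $\langle a_j^\dagger a_j\rangle=O(1)$ and $\langle\sigma_z^j\rangle=-1+O(1/\eta)$.

In the superradiant phase, Eq. (14) gives the excitation energy per cavity exactly:

$$\lim_{\eta\to\infty}\Big(\frac{\langle\mathcal H_0\rangle}L+\frac12\Big)=\frac12+\frac r4-\frac{1+2\cos2\varphi}{4r}.$$

This order parameter jumps by $\cos^2\varphi\tan2\varphi$ at $g_c$. The Cauchy–Schwarz inequality gives $\langle W\rangle^2\le g^2Lh\sum_j\langle a_j^\dagger a_j+\frac12\rangle$, and hence

$$\liminf_{\eta\to\infty}\frac1{L\eta}\sum_j\langle a_j^\dagger a_j\rangle\ge\frac{(r-r^{-1})^2\cos^2\varphi}{4g^2}.$$

The photon number is thus macroscopic, and it sets in discontinuously.

**Gaps.** In either phase, the real gap above the ground state or ground doublet tends to $\omega_p\min_k\operatorname{Re}\Omega_k$. Case (d) of Lemma 1 shows that all $\operatorname{Re}\Omega_k^{N}$ and $\operatorname{Re}\Omega_k^{S}$ remain positive at $g_c$. No mode softens.

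**Finite frequency ratio.** The two ladders have different imaginary parts at leading order, so their crossing is not avoided.

**Theorem 3.** *Take a stable balanced array, $0<\varphi<\pi/4$, and a compact interval of $g>0$ with $g_c$ in its interior. For all large $\eta$ there is a single point $g_c(\eta)$ below which the ground state is the lowest normal state, and above which it belongs to the lowest superradiant doublet. The energy $E_0$ jumps there, and*

$$\frac{g_c(\eta)}{g_c}=1+\frac{\sum_k\operatorname{Re}(\Omega_k^S-\Omega_k^N)}{2L\eta\sin2\varphi}+o(\eta^{-1}),\tag{15}$$

*with the frequencies evaluated at $g_c$.*

*Proof.* Put $\gamma=g_ce^{i\varphi}(1+h\ell)$, with complex $\ell$ in a large fixed disc. By Theorem 1, the lowest normal eigenvalue $E_N$ and the doublet $E_{S\pm}$ are isolated and simple in their parity sectors. They are therefore analytic in $\ell$.

They differ from their levels by $o(h)$ uniformly. By Cauchy's estimate, so do their $\ell$-derivatives on a smaller disc. For real $\ell$,

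$$h^{-1}\operatorname{Re}(E_{S\pm}-E_N)=-L\ell\sin2\varphi+\tfrac12\sum_k\operatorname{Re}(\Omega_k^S-\Omega_k^N)+o(1),$$

and this relation may be differentiated once. Both functions decrease strictly. Their minimum thus has exactly one zero, which is given by Eq. (15).

For real $g$ outside this range, the lower ladder is separated from the other by at least $h$ in real part, or is the only one present. Theorem 1 and compactness then identify the ground state. The jump follows from $\operatorname{Im}v_S\ne0$. ∎

## V. First-order versus continuous transition

### A. Why the quadratic criterion fails

For $\varphi<\pi/4$, Eq. (1) reads $r\cos2\varphi=1$. It underestimates $g_c^2$ by the factor $1+\sin2\varphi$. At $\varphi=\pi/8$, for example, it gives $g_c^2/\kappa=\sqrt2$ instead of $1+\sqrt2$.

Between the two lines there are real $x$ with $\operatorname{Re}v(x)<-1/2$. Take a Gaussian of width $\sqrt h$ centered at $x\mathbf 1$, multiplied by the lower spin eigenvectors. It solves the eigenvalue equation at $E=Lv(x)$ with error $O(\sqrt h)$. Yet by Theorem 1 there is no eigenvalue near this energy. Equation (1) thus detects the pseudospectrum [16].

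The continuous transition reported in Ref. [9] for $\varphi=\pi/2$ lies at $\mathcal J=(1+g^2)/2>1/2$. By Theorem 2 it cannot be a ground-state transition of the untruncated Hamiltonian. A cutoff of 80 photons at $\eta=1500$ confines the fields to $|x_j|\lesssim0.33$. We interpret that feature as the loss of local stability of a metastable state, but we do not prove this interpretation.

### B. The critical end point

The first-order line ends at the Hermitian critical point $z=1$. The following result extends the Hermitian scaling form [2–4] to complex coupling.

**Theorem 4.** *Take a stable balanced array and $z=1+\zeta h^{2/3}$, with $\zeta$ in a compact subset of $\mathbb C$. Put $E_\perp=\frac h2\sum_k\sqrt{\kappa_k-\kappa}$. In every half-plane $\operatorname{Re}\mu\le M$, the eigenvalues of $h^{-4/3}(\mathcal H+L/2-E_\perp)$ converge with multiplicity, in the sense of Theorem 1, to those of*

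$$Q=-\frac12\frac{d^2}{dy^2}-\frac{\kappa\zeta}2y^2+\frac{\kappa^2}{4L}y^4 .\tag{16}$$

*Proof.* Use Eq. (11) with $X(s)=s=x$, and let $A=h^{-4/3}(T+L/2-E_\perp)$. Write $\sum_jx_j/\sqrt L=h^{1/3}y$.

The transverse kinetic energy and $\frac12x^T(K-\kappa)x$ form a Hermitian oscillator $O_\perp$. It has ground state $\Phi_\perp$, ground energy $E_\perp$ and a gap of at least $ch$. It is absent if $L=1$.

For real $x$, $\arg(w-1)=O(h^{2/3})$ and $|w-1|$ is comparable to $\min(x^2,|x|)$. Equation (4) and Young's inequality then give

$$\operatorname{Re}v+\tfrac12\ge c\min(x^2,x^4)-Ch^{4/3}.$$

Choose $\|\phi\|_Q^2=\|\phi\|^2+\|\phi'\|^2+\|y^2\phi\|^2$ and

$$\|u\|_A^2=\|u\|^2+\|\partial_yu\|^2+h^{-4/3}\Big\langle u,\Big[O_\perp-E_\perp+\sum_j\big(\min(x_j^2,x_j^4)+\Pi_j\big)\Big]u\Big\rangle .$$

Since $\|\nabla u\|\le Ch^{-1/2}\|u\|_A$, the $B$ terms in $A$ are $O(h^{1/6})$. Condition (i) of Lemma 3 follows.

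Let $I\phi=h^{-1/6}\rho(\delta y)\phi(y)\Phi_\perp|{\downarrow\cdots\downarrow}\rangle$ with $\delta=h^{1/42}$. The parts of $u$ with an excited spin, with an excited transverse mode, or with $|y|\ge1/\delta$ are bounded by $C\|u\|_A$ times $h^{2/3}$, $h^{1/6}$ and $\delta^2$, respectively. The last bound also holds for $\phi$. This gives (ii).

For (iii), use the expansion

$$v+\tfrac12=\tfrac\kappa2(1-z)x^2+\tfrac{\gamma^4}4x^4+O(x^6),$$

which is uniform for real $x$. Substitute $x_j=h^{1/3}(y/\sqrt L+h^{1/6}\tilde x_j)$, where $\tilde x$ has bounded moments in $\Phi_\perp$. The potential error acting on $I\phi$ has norm at most $Ch^{1/6}\delta^{-6}\|\phi\|=C\delta\|\phi\|$. The cutoff contributes $O(\delta)$, and the $B$ terms contribute $O(h^{1/6})$.

The resolvent of $Q$ is bounded away from its spectrum as before, so Lemma 3 applies. ∎

Since $\zeta\simeq\eta^{2/3}(r-1+2i\varphi)$, both the detuning and the phase scale with $\nu=3/2$. Level spacings in this window are of order $\omega_p\eta^{-1/3}$. The phase is thus a relevant perturbation of the Rabi critical point. At any fixed $0<\varphi<\pi/4$, the first-order transition of Theorem 3 takes over as $\eta\to\infty$.

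## VI. Experimental feasibility

Trapped ions have realized the Hermitian Rabi transition and Rabi–Hubbard arrays [17]. Equation (6) can be tested with a single cavity, or with a dimer at $|\mathcal J|<1/2$. The predicted factor $1+|\sin2\varphi|$ is large enough to distinguish it clearly from Eq. (1).

Two cautions apply. The state of least real energy is selected by imaginary-time evolution, whereas real-time evolution selects by the imaginary part. Also, the approximate eigenstates of Sec. V A make the spectrum sensitive to small perturbations between the two lines. A numerical test should therefore control the arithmetic precision and let the photon cutoff grow at least in proportion to $\eta$.

## VII. Summary

We have derived the large-$\eta$ ground-state phase diagram of the non-Hermitian Rabi dimer, Eq. (13), together with its low-lying spectrum in the stable regime. The SPT exists only for $\cos2\varphi>0$. It is of first order whenever the coupling is not real, and it is already sharp at large finite $\eta$. The same boundary, $g_c^2=\kappa(1+|\sin2\varphi|)/\cos2\varphi$, holds for all stable balanced arrays. The absence of superradiance for $\cos2\varphi\le0$ holds for all stable arrays.

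We have not treated the marginal line $|\mathcal J|=1/2$, the limit $L\to\infty$, or unbalanced arrays with $\cos2\varphi>0$.
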